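\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newtheorem*{question}{\bf Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Chat}{{\widehat\C}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\qf}{{\mathcal Q}_f}
\newcommand{\pf}{{\mathcal P}_f}
\newcommand{\q}{{\mathbf q}}
\newcommand{\dz}{{\rm d}z}
\newcommand{\sm}{\smallsetminus}

\title{Residues and Eigenvalues of the Thurston Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a unicritical polynomial of degree $D$ whose critical point is periodic, and let $\lambda\neq 0$ be an eigenvalue of the pushforward operator $f_*$ on meromorphic quadratic differentials with simple poles. Buff, Epstein and Koch proved that $D\lambda$ is an algebraic unit and that $\frac1{4D}<|\lambda|<1$. We give a short proof which works with the residues of one eigenvector, with no characteristic polynomial of $f_*$ and no resultants. It also improves the constant $4$ to $2+2^{1/D}$.
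\end{abstract}

\maketitle

\section*{Introduction}

\noindent Fix an integer $D\geq 2$. We write $\A\subset\C$ for the ring of algebraic integers; an {\em algebraic unit} is an invertible element of $\A$. A polynomial $f:\C\to\C$ of degree $D$ is {\em unicritical} if it has only one critical point in $\C$. When this point is periodic, the postcritical set $\pf\subset\Chat$ consists of its cycle together with $\infty$.

Such a polynomial acts by pushforward on the space $\cQ(\Chat)$ of meromorphic quadratic differentials on the Riemann sphere whose poles are all simple (see \S\ref{sec:push}). The differentials with no poles outside $\pf$ form an invariant subspace $\qf$, on which $f_*$ is the coderivative of Thurston's pullback map at its fixed point \cite{dh}. Our purpose is to give a simple proof of the following result, which is Theorem~3 of \cite{bek}.

\begin{theorem}[Buff, Epstein, Koch]\label{theo:main}
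Suppose that $f$ is a unicritical polynomial of degree $D$ whose critical point is periodic. Let $\lambda$ be a nonzero eigenvalue of $f_*:\cQ(\Chat)\to\cQ(\Chat)$, or any eigenvalue of $f_*:\qf\to\qf$. Then $D\lambda$ is an algebraic unit, and
\[\frac1{4D}<|\lambda|<1.\]
\end{theorem}

The word ``nonzero'' is implicit in the original statement. It is needed because $f_*$ always has a kernel in $\cQ(\Chat)$; see \cite[\S5]{bek}, or the remark in \S\ref{sec:push} below. Our argument gives a better lower bound at no extra cost.

\begin{theorem}\label{theo:gap}
In the setting of Theorem \ref{theo:main}, we have $\displaystyle |\lambda|\geq\frac1{(2+2^{1/D})D}$.
\end{theorem}

The proof in \cite{bek} treats $\qf$ and $\cQ(\Chat)/\qf$ separately. The nonzero eigenvalues on the quotient are expressed in terms of multipliers of repelling cycles. The characteristic polynomial on $\qf$ is computed by way of larger spaces, in which multiple poles at $\infty$ are allowed. In both cases, the units come from Poonen's lemma on resultants of Gleason polynomials. Related determinants occur in the work of Levin, Sodin and Yuditski \cite{lsy} on Ruelle operators. Recently, Bennett and Krieger \cite{bk} obtained a spectral gap for certain quadratic rational maps, again by estimating a characteristic polynomial.

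We treat all the eigenvalues at once, using two facts about the residues of an eigenvector. They add up to zero, and multiplication by $D\lambda$ shifts them along the orbits of $f$, up to factors which are units of modulus at most $2$. The shift misses one residue at each end, but a missing residue can be recovered from the others. So the $\A$-module $M$ spanned by the residues satisfies $M=D\lambda M$, which makes $D\lambda$ a unit. Adding the moduli of the residues gives the lower bound.

These two deductions are what is new here. The way $f_*$ acts on residues is well known (compare \cite{lsy} and \cite[\S5]{bek}), and the upper bound is Thurston's contraction argument, as used in \cite[\S3]{bek}. We prove everything we need, apart from textbook facts.

The relations between residues are established in \S\ref{sec:qd}, and the factors which appear in them are studied in \S\ref{sec:periodic}. Both theorems are deduced in \S\ref{sec:eigen}, and \S\ref{sec:question} records a question.

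\section{Quadratic differentials}\label{sec:qd}

\noindent An affine conjugacy between polynomials induces a conjugacy between their pushforward operators. We may therefore assume from now on that
\[f(z)=z^D+c\quad\text{with $0$ periodic}.\]
Note that $0$ is the only preimage of $c$, and that every other point of $\C$ has $D$ simple preimages.

\subsection{The pushforward operator}\label{sec:push}

An element of $\cQ(\Chat)$ has the form $\q=q\,(\dz)^2$, where $q$ is a rational function whose poles in $\C$ are simple, and $q(z)=O(z^{-3})$ as $z\to\infty$. The last condition says that $\q$ has at most a simple pole at $\infty$. By definition, the equation $f_*\q=\lambda\q$ means that
\begin{equation}\label{eq:eigen}
\lambda\, q(w)=\sum_{f(z)=w}\frac{q(z)}{f'(z)^2}
\end{equation}
for all but finitely many $w\in\C$.

\begin{remark}
If $q(z)=1/\bigl(z(z^D-1)\bigr)$, then $q/(f')^2$ is $z$ times a function of $z^D$. Its sum over a generic fiber of $f$ vanishes, so $f_*\q=0$.
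\end{remark}

\subsection{The residues of an eigenvector}

For the rest of the article, we fix $\lambda\in\C$ and a nonzero $\q=q\,(\dz)^2\in\cQ(\Chat)$ satisfying \eqref{eq:eigen}, and we assume that $\lambda\neq0$ or $\q\in\qf$. Set $\nu:=D\lambda$.

Let $X\subset\C$ be the finite set formed by the poles of $q$ and the cycle of $0$. For $x\in\C$, let $a(x)$ be the residue of $q$ at $x$. Since $q$ has simple poles and vanishes at $\infty$,
\[q(z)=\sum_{x\in X}\frac{a(x)}{z-x}.\]
In particular the residues are not all zero. Since $zq(z)\to0$ as $z\to\infty$, we have
\begin{equation}\label{eq:sum}
\sum_{x\in X}a(x)=0.
\end{equation}

\begin{lemma}\label{lem:shift}
The map $f$ permutes $X$, and
\begin{equation}\label{eq:shift}
a(x)=\nu\,x^{D-1}\,a\bigl(f(x)\bigr)\quad\text{for all }x\in X\sm\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Near a point $y\neq c$, the right side of \eqref{eq:eigen} is the sum of the functions $(q\circ g)\cdot(g')^2$, where $g$ runs over the $D$ local inverses of $f$. Such a function has residue $a\bigl(g(y)\bigr)\,g'(y)$ at $y$. Hence
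\begin{equation}\label{eq:res}
\lambda\,a(y)=\sum_{f(x)=y}\frac{a(x)}{f'(x)}\quad\text{for }y\neq c.
\end{equation}

If $\q\in\qf$, then $X$ is the cycle of $0$, which $f$ permutes. If $\lambda\neq0$, then \eqref{eq:res} shows that each pole $y\neq c$ is the image of a pole. The cycle of $0$ contains $c$ and is its own image, so $X\subseteq f(X)$. As $X$ is finite, $f$ permutes $X$ in this case too.

Now let $x\in X\sm\{0\}$. Then $y:=f(x)$ differs from $c$, and $x$ is its only preimage in $X$. So \eqref{eq:res} reads $\lambda\,a(y)=a(x)/(Dx^{D-1})$.
\end{proof}

\section{Periodic points}\label{sec:periodic}

\noindent We need two properties of the factors $x^{D-1}$ in \eqref{eq:shift}. The first is the familiar escape radius. The second is proved with resultants in \cite[\S8.3]{bek}. We use instead the direct argument which Milnor \cite[\S3]{milnor} gave for critical period two, applied to a suitable iterate of $f$.

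\begin{lemma}\label{lem:points}
If $x\in X\sm\{0\}$, then $|x|^{D-1}\leq2$ and $x$ is an algebraic unit.
\end{lemma}

\begin{proof}
Let $x_0$ be a point of $X$ of largest modulus. Both $f(x_0)$ and $c$ lie in $X$, so $|x_0|^D=|f(x_0)-c|\leq2|x_0|$. This proves the inequality.

Choose $N\geq1$ so that $f^{\circ N}$ is the identity on $X$. The relation $f^{\circ N}(0)=0$ is a monic equation for $c$ with coefficients in $\Z$, so $c\in\A$. Thus $f^{\circ N}(z)$ is a monic polynomial in $z^D$, with coefficients in $\A$ and no constant term. We may therefore write $f^{\circ N}(z)=z^2P(z)$ with $P\in\A[z]$ monic. For $x\in X\sm\{0\}$, the relation $f^{\circ N}(x)=x$ becomes
\[xP(x)=1.\]
This monic equation shows that $x\in\A$, and then that $1/x=P(x)\in\A$.
\end{proof}

\section{The eigenvalues}\label{sec:eigen}

\noindent Theorems \ref{theo:main} and \ref{theo:gap} follow from the three propositions below.

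\subsection{Algebraic units}

\begin{proposition}
The number $\nu=D\lambda$ is an algebraic unit.
\end{proposition}

\begin{proof}
Let $M\neq\{0\}$ be the $\A$-submodule of $\C$ generated by the residues $a(x)$, $x\in X$. By \eqref{eq:sum}, any one of these generators may be omitted. By \eqref{eq:shift} and Lemma~\ref{lem:points}, $a(x)$ is a unit times $\nu\,a\bigl(f(x)\bigr)$ when $x\in X\sm\{0\}$. Since $f$ maps $X\sm\{0\}$ onto $X\sm\{c\}$, we obtain
\[M=\sum_{x\in X\sm\{0\}}\A\,a(x)=\nu\sum_{y\in X\sm\{c\}}\A\,a(y)=\nu M.\]
So $\nu\neq0$, and multiplication by $\nu$ and by $1/\nu$ both preserve $M$.

We conclude with the usual criterion for integrality \cite[Proposition 5.1]{am}. If $tM\subseteq M$, then each $t\,a(x)$ is an $\A$-linear combination of the residues. So $t$ is an eigenvalue of a square matrix with entries in $\A$, and $t\in\A$. This applies to $t=\nu$ and to $t=1/\nu$.
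\end{proof}

\subsection{Spectral gap}

\begin{proposition}
We have $\displaystyle|\nu|\geq\frac1{2+2^{1/D}}>\frac14$.
\end{proposition}

\begin{proof}
Set $S:=\sum_{x\in X\sm\{0\}}|a(x)|$. By \eqref{eq:sum}, $|a(0)|\leq S$. In particular $S>0$, as the residues are not all zero. By \eqref{eq:shift},
\[S=|\nu|\sum_{x\in X\sm\{0\}}|x|^{D-1}\,\bigl|a\bigl(f(x)\bigr)\bigr|.\]
The points $f(x)$ in this sum are distinct. By Lemma \ref{lem:points}, the terms with $f(x)\neq0$ therefore add up to at most $2S$. There is at most one other term. For that term, $x^D=-c$, so $|x|^{D-1}=\bigl(|c|^{D-1}\bigr)^{1/D}\leq2^{1/D}$ and the term is at most $2^{1/D}S$. Hence $S\leq|\nu|\,(2+2^{1/D})\,S$.
\end{proof}

\subsection{Contraction}

\begin{proposition}[Thurston]
We have $|\lambda|<1$.
\end{proposition}

\begin{proof}
Choose $r>0$ with $r+|c|<r^D$, and let $V$ be the disk $\{|w|<r\}$. On $f^{-1}(V)$ we have $|z|^D<r+|c|$, so $f^{-1}(V)$ lies in a strictly smaller concentric disk. The function $|q|$ is positive almost everywhere, and it is integrable on $V$ with respect to area because the poles of $q$ are simple. The Jacobian of $f$ is $|f'|^2$, so \eqref{eq:eigen} and a change of variables give
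\[|\lambda|\int_V|q|\;\leq\;\int_{w\in V}\ \sum_{f(z)=w}\frac{|q(z)|}{|f'(z)|^2}\;=\;\int_{f^{-1}(V)}|q|\;<\;\int_V|q|.\qedhere\]
\end{proof}

\section{A question for further study}\label{sec:question}

\noindent Let $\rho_D$ be the infimum of $|D\lambda|$ over all the polynomials $f$ of degree $D$ and all the eigenvalues $\lambda$ considered in Theorem \ref{theo:main}. Theorem \ref{theo:gap} gives $\rho_D\geq1/(2+2^{1/D})$, a bound which tends to $1/3$ as $D\to\infty$. In the other direction, it follows from \cite[Theorem 4]{bek} that $\rho_D\leq1/2$ when $D$ is even.

\begin{question}
What is the value of $\rho_D$? Does it converge as $D\to\infty$?
\end{question}

\end{document}
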